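\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Log minimal models from weak Zariski decompositions]
{A short proof of Birkar's theorem on log minimal models and weak Zariski decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar proved that if the log minimal model program holds in dimension $d-1$, then a lc pair
$(X/Z,B)$ of dimension $d$ has a log minimal model exactly when $K_X+B$ has a weak Zariski
decomposition$/Z$. We give a direct proof, without induction on pairs. We take a decomposition
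whose effective part has as few components on $X$ as possible, give these components coefficient
one in the boundary on a log resolution, and run a single minimal model program. A convexity
argument shows that the outcome is a log minimal model of the original pair.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are normal and quasi-projective over an algebraically closed field of characteristic
zero, and $X/Z$ stands for a projective morphism $X\to Z$. The remaining conventions are collected
in section 2.

Zariski [\ref{Zariski}] split an effective divisor on a smooth projective surface, in a canonical
way, into a nef part and an effective part. The nef part is as large as possible, and it carries all
the sections of all the multiples of the divisor. Each of these two properties has been turned into
a definition in higher dimension. In the following, $D$ is an $\R$-Cartier divisor on $X/Z$, and
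$P,N,P',N'$ are also understood to be $\R$-Cartier.

\begin{defn}[Fujita-Zariski decomposition]
An equality $D=P+N$, with $P$ nef$/Z$ and $N\ge 0$, is a \emph{Fujita-Zariski decomposition}$/Z$
if $P'\le f^*P$ whenever $f\colon W\to X$ is projective birational and $f^*D=P'+N'$ with $P'$
nef$/Z$ and $N'\ge 0$.
\end{defn}

\begin{defn}[CKM-Zariski decomposition]
An equality $D=P+N$, with $P$ nef$/Z$ and $N\ge 0$, is a \emph{CKM-Zariski decomposition}$/Z$
(after Cutkosky, Kawamata and Moriwaki) if for every positive integer $m$ the inclusion
$\mathcal O_X(\rddown{mP})\subseteq \mathcal O_X(\rddown{mD})$ becomes an equality after pushing
forward to $Z$.
\end{defn}

\textbf{Birkar's theorem.} A log minimal model of a lc pair $(X/Z,B)$ gives decompositions of both
kinds for a pullback of $K_X+B$. Birkar [\ref{WZD}] showed that, granted the log minimal model
program (LMMP) in lower dimension, a much weaker kind of decomposition suffices for the converse.

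\begin{defn}[Weak Zariski decomposition]\label{d-weak}
A \emph{weak Zariski decomposition}$/Z$ of $D$ is a relation $f^*D\equiv P+N/Z$ in which
$f\colon W\to X$ is projective birational, $P$ is nef$/Z$, and $N\ge 0$. We call it \emph{minimal}
if the number of components of $f_*N$ is the smallest possible among all weak Zariski
decompositions$/Z$ of $D$.
\end{defn}

Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Birkar [\ref{WZD}, Theorem 1.5]}]\label{t-main}
Suppose that the LMMP holds for $\Q$-factorial dlt pairs of dimension $d-1$. For a lc pair
$(X/Z,B)$ of dimension $d$, each of these conditions implies the other three:
\begin{enumerate}
\item there is a weak Zariski decomposition$/Z$ of $K_X+B$;
\item the pullback of $K_X+B$ by some projective birational morphism has a CKM-Zariski
decomposition$/Z$;
\item the pullback of $K_X+B$ by some projective birational morphism has a Fujita-Zariski
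decomposition$/Z$;
\item there is a log minimal model of $(X/Z,B)$.
\end{enumerate}
\end{thm}

The substance of the theorem is $(1)\implies(4)$. The proof in [\ref{WZD}] is an induction, over all
pairs and all decompositions, on the number $\theta$ of components of $f_*N$ outside $\rddown{B}$.
Special termination settles the case $\theta=0$. If $\theta>0$, the boundary is enlarged up to a
threshold and the larger pair has a log minimal model by induction. Returning to $(X/Z,B)$ then
takes a case analysis, a second threshold, and three further decompositions. The invariant $\theta$
has remained in use, for instance in positive characteristic [\ref{B-p}] and for K\"ahler varieties
[\ref{HX}, section 5].

We show that the induction can be dropped. Keep the pair fixed, start from a minimal decomposition
on a log resolution, and raise the boundary coefficients along all the components of $N$ to $1$ at
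once. Special termination gives a log minimal model $Y$ of this larger pair. From $Y$ we get a
second expression of a pullback of $K_X+B$ as a nef divisor plus a divisor $N'$, and on $X$ every
component of $N'$ is a component of $N$. Now $N'$ has to be positive along each component of $f_*N$:
otherwise the segment from $N$ to $N'$ would contain a weak Zariski decomposition with fewer
components. This positivity says that the added boundary has been contracted and that log
discrepancies have gone up as required. So $Y$ is already a log minimal model of $(X/Z,B)$.

Several ingredients come from earlier work. Enlarging the boundary in order to apply special
termination goes back to Shokurov's reduction to pl flips (see [\ref{Fujino-ST}]), and was applied
to minimal models in [\ref{BCHM}, section 5] and [\ref{B-I}]. Minimising a number of components and
averaging two decompositions both occur in [\ref{WZD}]. So does the LMMP of Lemma \ref{l-lmmp},
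although we find its extremal rays by a shorter argument, and our treatment of the easy implications
also follows [\ref{WZD}]. What is new, as far as we know, is that for a minimal decomposition one
enlargement and one LMMP produce the model. We use no result of [\ref{WZD}]. Apart from resolution
of singularities, we rely only on the standard facts stated in section 2, which are needed in
[\ref{WZD}] as well.

\medskip
\textbf{Related results.} Birkar and Hu [\ref{BH}] removed the hypothesis in dimension $d-1$ for
certain stronger decompositions. Han and Li [\ref{HL}] and Hacon and Moraga [\ref{HM}] studied weak
Zariski decompositions of generalised pairs, under hypotheses on generalised pairs of lower
dimension. Building on their work, Lazi\'c and Tsakanikas [\ref{LT}, Theorem B] weakened the
hypothesis of Theorem \ref{t-main} when $P$ is a nonnegative combination of nef $\Q$-Cartier
divisors. Finally, recent preprints of OpenAI [\ref{OAI-1}][\ref{OAI-2}] and of Hu, Ji and Liu
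[\ref{HJL}] obtain minimal models from pseudo-effectivity alone; [\ref{HJL}, Theorem 1.1] is stated
for relative lc pairs with real boundary over $\mathbb C$. These results go far beyond Theorem
\ref{t-main} and have much longer proofs. In [\ref{OAI-1}], the passage from weak Zariski
decompositions to minimal models is itself one of the steps quoted from the literature.

\section{Basics}

In a \emph{pair} $(X/Z,B)$, the $\R$-divisor $B$ has coefficients in $[0,1]$ and $K_X+B$ is
$\R$-Cartier. For lc and dlt pairs see [\ref{KM}]. Resolutions are projective, and canonical
divisors on birational varieties are chosen compatibly. We use the same letter for a prime divisor
$T$ and its birational transforms, and write $a(T,X,B)$ for its log discrepancy. Thus, if
$g\colon V\to X$ and $h\colon V\to Y$ form a common resolution of two pairs $(X/Z,B)$ and
$(Y/Z,B_Y)$, then
\begin{equation}\label{e-discrep}
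g^*(K_X+B)-h^*(K_Y+B_Y)=\sum_{T\subset V}\bigl(a(T,Y,B_Y)-a(T,X,B)\bigr)T.
\end{equation}
Log minimal models are meant in the sense of [\ref{WZD}].

\begin{defn}\label{d-model}
Let $(X/Z,B)$ be a lc pair and $X\bir Y/Z$ a birational map. A $\Q$-factorial dlt pair $(Y/Z,B_Y)$
with $K_Y+B_Y$ nef$/Z$ is a \emph{log minimal model} of $(X/Z,B)$ if
\begin{enumerate}
\item[(a)] $B_Y$ is the birational transform of $B$ plus the sum of the exceptional$/X$ prime
divisors on $Y$, and
\item[(b)] $a(T,X,B)<a(T,Y,B_Y)$ for each exceptional$/Y$ prime divisor $T$ on $X$.
\end{enumerate}
\end{defn}

\begin{lem}[Negativity lemma]\label{l-neg}
Let $h\colon V\to Y$ be projective birational, and let $G,E,P,N$ be $\R$-Cartier divisors on $V$.
\begin{enumerate}
\item[(i)] If $-G$ is nef$/Y$ and $h_*G\ge 0$, then $G\ge 0$.
\item[(ii)] If $E\equiv P+N/Y$ with $E$ exceptional$/Y$, $P$ nef$/Y$ and $N\ge 0$, then $E\le N$.
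\end{enumerate}
\end{lem}

For (i) see [\ref{KM}, Lemma 3.39] and [\ref{BCHM}, Lemma 3.6.2]. Part (ii) is the case $G=N-E$.

\begin{thm}[Steps of the LMMP]\label{t-steps}
Let $(X/Z,B)$ be a $\Q$-factorial dlt pair of dimension $d$.
\begin{enumerate}
\item[(i)] The cone $\overline{NE}(X/Z)$ is generated by its $(K_X+B)$-nonnegative part and its
$(K_X+B)$-negative extremal rays. Each such ray $R$ is spanned by a curve $\Gamma$ with
$(K_X+B)\cdot\Gamma\ge -2d$.
\item[(ii)] Each such $R$ has a contraction $X\to S/Z$, and any $\R$-divisor $L$ with $L\cdot R=0$
is $\R$-linearly equivalent to the pullback of an $\R$-Cartier divisor on $S$. If $X\to S$ is
birational, then the associated divisorial contraction or flip $X\bir X'/S$ exists, and the
resulting pair is $\Q$-factorial dlt.
\item[(iii)] Let $(Y/Z,B_Y)$ be obtained by finitely many such steps, and let $p\colon V\to X$ and
$h\colon V\to Y$ be a common resolution. Then
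$$
p^*(K_X+B)=h^*(K_Y+B_Y)+E
$$
where $E\ge 0$ is exceptional$/Y$, and the components of $p_*E$ are exactly the exceptional$/Y$
prime divisors on $X$.
\end{enumerate}
\end{thm}

The cone and contraction theorems, with Kawamata's bound $-2d$ [\ref{Kawamata}], can be found in
this generality in [\ref{Fujino-FT}, Theorem 1.1]. Flips exist by [\ref{BCHM}, Corollary 1.4.1],
applied after decreasing $B$ slightly. For the rest see [\ref{KM}, 3.36--3.38 and 3.44].

By (ii), if $L$ is nef$/Z$ and $L\cdot R=0$, then the birational transform of $L$ on $X'$ is
nef$/Z$. Applying this to $\pm L$ when $L\equiv 0/Z$, we see that $X\bir X'$ also preserves
numerical equivalence$/Z$.

\begin{thm}[{Special termination [\ref{pl-flips}][\ref{Fujino-ST}, Theorem 4.2.1]}]\label{t-special}
Suppose that the LMMP holds for $\Q$-factorial dlt pairs of dimension $d-1$. In any sequence of
flips$/Z$ starting with a $\Q$-factorial dlt pair $(X/Z,B)$ of dimension $d$, only finitely many
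flipping loci meet the birational transform of $\rddown{B}$.
\end{thm}

The hypothesis is usually made in all dimensions $\le d-1$. This is no stronger: multiplying the
varieties and the base by $\mathbb A^1$ turns an infinite sequence of $\Q$-factorial dlt flips into
such a sequence in the next dimension.

\section{Proof of the theorem}

We begin with two lemmas which provide the LMMP that we will run. Given $X/Z$, fix an ample$/Z$
Cartier divisor. In each extremal ray $R$ of $\overline{NE}(X/Z)$ which is spanned by a curve,
choose a curve $\Gamma_R$ of minimal degree. The first lemma is due to Shokurov
[\ref{ordered}, Proposition 1] (see also [\ref{B-II}, Remark 3.1]); we recall its proof.

\begin{lem}\label{l-finite}
If $(X/Z,B)$ is a $\Q$-factorial dlt pair, then $(K_X+B)\cdot\Gamma_R$ takes only finitely many
negative values as $R$ varies.
\end{lem}

\begin{proof}
The pair stays dlt under small changes of the coefficients which lie in $(0,1)$. So $B$ is a convex
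combination $\sum r_jB_j$, with $r_j>0$, of $\Q$-divisors $B_j$ such that $(X/Z,B_j)$ is dlt. Take
a positive integer $m$ with every $m(K_X+B_j)$ Cartier. By Theorem \ref{t-steps} (i) and the
minimality of the degree of $\Gamma_R$, the integers $n_j=m(K_X+B_j)\cdot\Gamma_R$ are at least
$-2m\dim X$. Only finitely many tuples of such integers satisfy $\sum r_jn_j<0$.
\end{proof}

\begin{lem}\label{l-lmmp}
Suppose that the LMMP holds for $\Q$-factorial dlt pairs of dimension $d-1$. Let $(X/Z,B)$ be a
$\Q$-factorial dlt pair of dimension $d$ with $K_X+B\equiv P+N/Z$, where $P$ is nef$/Z$, $N\ge 0$,
and $\Supp N\subseteq\rddown{B}$. Then some LMMP$/Z$ on $K_X+B$ ends with a pair $(Y/Z,B_Y)$ such
that $K_Y+B_Y$ is nef$/Z$.
\end{lem}

\begin{proof}
Suppose that $D=K_X+B$ is not nef$/Z$. For each $D$-negative extremal ray $R$ put
$$
s(R)=-\frac{P\cdot\Gamma_R}{D\cdot\Gamma_R}\ge 0.
$$
We first show that $s$ attains its minimum. Fix one such ray $R_0$, and take $\delta>0$ with
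$\delta N\le B$ and $1-\delta-\delta s(R_0)>0$. The pair $(X/Z,B-\delta N)$ is dlt, and
$K_X+B-\delta N\equiv(1-\delta)D+\delta P/Z$. Therefore
$$
(K_X+B-\delta N)\cdot\Gamma_R=\bigl(1-\delta-\delta s(R)\bigr)\,(K_X+B)\cdot\Gamma_R.
$$
If $s(R)\le s(R_0)$, then both intersection numbers are negative, so by Lemma \ref{l-finite} they
lie in a finite set. Their ratio determines $s(R)$. Hence $s$ attains its minimum $\lambda$ at some
ray $R$.

By Theorem \ref{t-steps} (i), $P+\lambda D$ is nef$/Z$. It is zero on $R$, and
$(1+\lambda)D\equiv(P+\lambda D)+N/Z$. Replacing $P$ by $(P+\lambda D)/(1+\lambda)$ and $N$ by
$N/(1+\lambda)$, we may assume that $P\cdot R=0$. Then $N\cdot R<0$, so all the curves in $R$ lie in
$\Supp N\subseteq\rddown{B}$. In particular $R$ gives a divisorial contraction or a flip
$X\bir X'$. Since $P\cdot R=0$, the birational transforms of $B,P,N$ on $X'$ satisfy the hypotheses
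of the lemma, and we can repeat. Only finitely many steps are divisorial, because these lower the
relative Picard number. Every flipping locus lies in the birational transform of $\rddown{B}$, so
the process stops by Theorem \ref{t-special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Put $D=K_X+B$.

\medskip
$(4)\implies(3)$: Take a log minimal model $(Y/Z,B_Y)$ and a common resolution $g\colon V\to X$,
$h\colon V\to Y$. Write $g^*D=P+E$ with $P=h^*(K_Y+B_Y)$, which is nef$/Z$. By \eqref{e-discrep} and
Definition \ref{d-model} we have $g_*E\ge 0$. Since $-E\equiv P/X$, Lemma \ref{l-neg} (i) gives
$E\ge 0$. A prime divisor $T$ on $Y$ has coefficient $0$ in $E$ if it is also a divisor on $X$, and
coefficient $-a(T,X,B)\le 0$ otherwise. So $E$ is exceptional$/Y$.

Let $f\colon W\to V$ be projective birational, and let $f^*g^*D=P'+N'$ with $P'$ nef$/Z$ and
$N'\ge 0$. Then $f^*E\equiv P'+N'/Y$, hence $f^*E\le N'$ by Lemma \ref{l-neg} (ii). In other words
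$P'\le f^*P$, and $P+E$ is a Fujita-Zariski decomposition$/Z$ of $g^*D$.

\medskip
$(4)\implies(2)$: We use the same decomposition. Let $m$ be a positive integer and $\sigma$ a
nonzero rational function such that $(\sigma)+mg^*D\ge 0$ over an open set $U\subseteq Z$. As
$mE\equiv(\sigma)+mg^*D/Y$, Lemma \ref{l-neg} (ii) shows that $mE\le(\sigma)+mg^*D$ over $U$, that
is, $(\sigma)+mP\ge 0$ over $U$. Thus $\rddown{mg^*D}$ and $\rddown{mP}$ have the same sections
over $U$.

\medskip
$(2)\implies(1)$ and $(3)\implies(1)$: Either kind of decomposition of a pullback of $D$ is in
particular a weak Zariski decomposition$/Z$ of $D$.

\medskip
$(1)\implies(4)$: Choose a minimal weak Zariski decomposition $f^*D\equiv P+N/Z$, where
$f\colon W\to X$, and put $M=f_*N$. Pulling back to a higher model does not change $M$, so we may
assume that $f$ is a log resolution of $X$ and $\Supp(B+M)$.

\medskip
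\emph{Step 1: the model.} Define a boundary $\Delta$ on $W$ by giving coefficient $1$ to the
exceptional$/X$ prime divisors and to the components of $N$, and giving every other prime divisor
its coefficient in $B$. Then $(W/Z,\Delta)$ is log smooth, and
$$
K_W+\Delta=f^*D+C\equiv P+(N+C)/Z,\qquad C=\sum a(T,X,B)\,T,
$$
where $T$ runs over the prime divisors which are exceptional$/X$ or components of $N$. We have
$C\ge 0$ because $(X/Z,B)$ is lc. By construction $\Supp f_*C\subseteq\Supp M$ and
$\Supp(N+C)\subseteq\rddown{\Delta}$. So Lemma \ref{l-lmmp} gives an LMMP$/Z$ on $K_W+\Delta$ which
ends with a $\Q$-factorial dlt pair $(Y/Z,\Delta_Y)$ such that $K_Y+\Delta_Y$ is nef$/Z$. We will
show that this pair is a log minimal model of $(X/Z,B)$.

Take a common resolution $p\colon V\to W$, $h\colon V\to Y$, and put $g=fp$ and
$P'=h^*(K_Y+\Delta_Y)$. By Theorem \ref{t-steps} (iii), $p^*(K_W+\Delta)=P'+E$ where $E\ge 0$ is
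exceptional$/Y$. Since $E\equiv p^*P+p^*(N+C)/Y$, Lemma \ref{l-neg} (ii) gives $E\le p^*(N+C)$.
Hence
\begin{equation}\label{e-support}
\Supp g_*E\subseteq\Supp M.
\end{equation}
Put $N'=E-p^*C$ and $M'=g_*N'=g_*E-f_*C$. Then
$$
g^*D=P'+N'\qquad\text{and}\qquad\Supp M'\subseteq\Supp M.
$$

\medskip
\emph{Step 2: every component of $M$ has positive coefficient in $M'$.} Suppose not. Then there is
a smallest $t\in(0,1]$ such that some component of $M$ has coefficient zero in $M_t=(1-t)M+tM'$.
Since $\Supp M'\subseteq\Supp M$, the divisor $M_t$ is effective and has fewer components than $M$.
We have $g^*D\equiv P_t+N_t/Z$, where
$$
P_t=(1-t)p^*P+tP'\qquad\text{and}\qquad N_t=(1-t)p^*N+tN'.
$$
Here $P_t$ is nef$/Z$, $-N_t\equiv P_t/X$, and $g_*N_t=M_t\ge 0$. So $N_t\ge 0$ by Lemma
\ref{l-neg} (i), and $P_t+N_t$ is a weak Zariski decomposition$/Z$ of $D$. This contradicts the
minimality of $P+N$.

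\medskip
\emph{Step 3: conclusion.} By Step 2 and \eqref{e-support}, the divisor $g_*E=M'+f_*C$ has the same
support as $M$. So, by Theorem \ref{t-steps} (iii), the exceptional$/Y$ prime divisors on $X$ are
exactly the components of $M$.

Every prime divisor on $Y$ is a divisor on $W$. If it is exceptional$/X$, its coefficient in
$\Delta_Y$ is $1$. Otherwise it is a divisor on $X$ which is not a component of $M$, so it has the
same coefficient in $\Delta_Y$ as in $B$. This is condition (a) of Definition \ref{d-model}.
Finally, let $T$ be an exceptional$/Y$ prime divisor on $X$, that is, a component of $M$. Since
$N'=g^*(K_X+B)-h^*(K_Y+\Delta_Y)$, formula \eqref{e-discrep} shows that
$a(T,Y,\Delta_Y)-a(T,X,B)$ is the coefficient of $T$ in $M'$, which is positive by Step 2. This is
condition (b).
\end{proof}

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
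\small

\item\label{B-I} C. Birkar, \emph{On existence of log minimal models.} Compos. Math. 146 (2010),
919--928.

\item\label{B-II} C. Birkar, \emph{On existence of log minimal models II.} J. Reine Angew. Math.
658 (2011), 99--113.

\item\label{WZD} C. Birkar, \emph{On existence of log minimal models and weak Zariski
decompositions.} Math. Ann. 354 (2012), 787--799. arXiv:0907.5182.

\item\label{B-p} C. Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$.}
Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 169--212. arXiv:1311.3098.

\item\label{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models
for varieties of log general type.} J. Amer. Math. Soc. 23 (2010), 405--468.

\item\label{BH} C. Birkar, Z. Hu, \emph{Polarized pairs, log minimal models, and Zariski
decompositions.} Nagoya Math. J. 215 (2014), 203--224.

\item\label{Fujino-ST} O. Fujino, \emph{Special termination and reduction to pl flips.} In: Flips
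for 3-folds and 4-folds (A. Corti, ed.), Oxford University Press, 2007, 63--75.

\item\label{Fujino-FT} O. Fujino, \emph{Fundamental theorems for the log minimal model program.}
Publ. Res. Inst. Math. Sci. 47 (2011), 727--789.

\item\label{HM} C. Hacon, J. Moraga, \emph{On weak Zariski decompositions and termination of
flips.} arXiv:1805.01600.

\item\label{HX} C. Hacon, L. Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free
theorem.} arXiv:2607.24986.

\item\label{HL} J. Han, Z. Li, \emph{Weak Zariski decompositions and log terminal models for
generalized polarized pairs.} arXiv:1806.01234.

\item\label{HJL} Z. Hu, Y. Ji, K. Liu, \emph{Log abundance via pluricanonical nonvanishing.}
arXiv:2612.25116.

\item\label{Kawamata} Y. Kawamata, \emph{On the length of an extremal rational curve.} Invent.
Math. 105 (1991), 609--611.

\item\label{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties.} Cambridge
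University Press, 1998.

\item\label{LT} V. Lazi\'c, N. Tsakanikas, \emph{On the existence of minimal models for log
canonical pairs.} arXiv:1905.05576.

\item\label{OAI-1} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical
$\Q$-pairs.} Preprint, September 2026, github.com/openai/math.

\item\label{OAI-2} OpenAI, \emph{Log abundance in characteristic zero.} Preprint, September 2026,
github.com/openai/math.

\item\label{pl-flips} V. V. Shokurov, \emph{Prelimiting flips.} Tr. Mat. Inst. Steklova 240 (2003),
82--219.

\item\label{ordered} V. V. Shokurov, \emph{Letters of a bi-rationalist VII. Ordered termination.}
Proc. Steklov Inst. Math. 264 (2009), 178--200.

\item\label{Zariski} O. Zariski, \emph{The theorem of Riemann-Roch for high multiples of an
effective divisor on an algebraic surface.} Ann. of Math. 76 (1962), 560--615.

\end{enumerate}

\end{document}
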